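\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\Tg}{\mathrm{Tg}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ruling Out Linear-Size Black-Box Parallel Repetition via Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

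\begin{abstract}
A soundness amplifier turns a two-prover game into a proof system with few queries and smaller soundness error. Parallel repetition does this at a polynomial cost in size, and the hope of a linear cost motivated the search for sparse direct product testers. Such testers now exist. However, the known ways of applying them to an arbitrary game begin with a routing step that costs at least a logarithmic factor.

We prove that no black-box amplifier has linear size. The proof may be any linear-length function of the assignment and the constraint graph. The verifier may use unlimited randomness, and may explore the game adaptively with any constant number of queries. We show that if it reads $q$ proof symbols, then for every $m$ there is a game of value about $1/m$ on which it accepts some proof with probability at least about $m^{1-q}$. Thus a two-query verifier achieves no improvement on these games. Starting from value close to $1$, the soundness threshold for two queries is exactly $1/2$.

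For direct product encodings, the same conclusion holds even with $o(n\log n)$ bits of advice about the $n$-vertex graph. In both results the obstruction is a locally consistent Unique-Games instance with no global solution, as in the characterization of direct product testers by Bafna and Minzer. The question for reductions that are not black-box remains open.
\end{abstract}

\section{Introduction}
Most strong hardness of approximation results start from a two-prover game of small value. Such a game is usually obtained by amplifying the soundness of a game whose value is only bounded away from $1$. This paper studies how much that step must increase the size.

An \emph{$(n,d,R)$-game} $\Psi=(G,\phi)$ has a left and a right copy of $[n]$ as its vertices. Its graph $G$ is given by permutations $\pi_1,\ldots,\pi_d$ of $[n]$. The edge $(a,i)$ joins the left vertex $a$ to the right vertex $\pi_i(a)$ and carries a constraint $\phi(a,i)\subseteq[R]^2$. Every $d$-regular bipartite graph can be written in this way. An \emph{assignment} is a pair $y,z\in[R]^n$, and it satisfies the edge $(a,i)$ if $(y_a,z_{\pi_i(a)})\in\phi(a,i)$. The value $\val(\Psi)$ is the largest fraction of edges that an assignment satisfies. We think of $d$ and $R$ as constants and of $n$ as growing.

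\subsection{Soundness Amplification with $2$ Queries}
There are two classical methods of amplification. Parallel repetition~\cite{Raz} asks $k$ independent questions at once. It brings the value down to $2^{-\Omega(k)}$, but its size is about $n^k$. Dinur's graph powering~\cite{Dinur} asks for the labels in two nearby balls. Its size is $O(n)$, but Bogdanov~\cite{Bog} showed that it cannot bring the value below $1/2$. One would like a method with the soundness of the first and the size of the second.

\subsection{Size Efficient Soundness Amplification}
The main approach to this goal is direct product testing~\cite{IKW,DM}. The proof lists the restrictions of an assignment to a family of small sets, and the verifier compares two intersecting sets. Dinur and Kaufman~\cite{DK} asked whether high dimensional expanders give families of linear size for which this test has small soundness error.

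Bafna and Minzer~\cite{BM}, and independently Dikstein and Dinur~\cite{DD}, identified the obstruction. A cheating prover can give each set a list of $m$ assignments, so that the lists match locally but cannot be split into $m$ global assignments. This is a locally consistent Unique-Games instance, or an $m$-fold cover, and it passes the test with probability about $1/m$. Complexes without this obstruction were then found~\cite{BLM,DDL,OS}, and they give direct product testers of linear size.

These testers amplify games whose graph already lies in the complex. To handle an arbitrary game, Bafna, Minzer, Vyas and Yun~\cite{BMVY} route its edges through the complex, which gives size $n\cdot\mathrm{polylog}\,n$. Routing is also the only source of the logarithm in the recent PCPs of length $O(n\log n)$ of Gay and Jeronimo~\cite{GJ}. So the question that motivated sparse testers has remained open:
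\begin{mdframed}
Can the soundness of an arbitrary game be amplified to any small constant, with only a linear blow-up in size?
\end{mdframed}
We give a negative answer for black-box amplifiers, which we now define.

\subsubsection{Black-Box Amplifiers}
\begin{definition}\label{def:amp}
An \emph{$(A,q,w)$-amplifier} for $(n,d,R)$-games consists of the following.
\begin{enumerate}
\item An \emph{encoding}, which is an arbitrary function mapping a graph $G$ and an assignment $(y,z)$ to a proof $\Enc(G,y,z)\in\Sigma^N$, where $N\le An$ and $|\Sigma|\le A$.
\item A randomized adaptive \emph{verifier} $V$. It reads at most $q$ symbols of the proof and makes at most $w$ queries to the game. Each query to the game asks for some $\pi_i(a)$, $\pi_i^{-1}(b)$ or $\phi(a,i)$.
\end{enumerate}
We require completeness: if $(y,z)$ satisfies all edges of $(G,\phi)$, then on this game $V$ always accepts $\Enc(G,y,z)$. We write $\val_V(\Psi)$ for the largest probability with which $V$ accepts a proof on the game $\Psi$.
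\end{definition}

The amplifier is black-box in two respects: the verifier sees the game through queries, and the encoding does not see the constraints. There is no bound on running time or randomness, and each proof symbol may depend on the entire graph and the entire assignment.

Parallel repetition has this form apart from its length. Graph powering has this form, and so does the direct product test on any fixed bounded-degree complex. One may also copy labels along the edges of $G$, encode the result with a locally testable code, attach colorings or hashes of $G$, and combine all of these operations.

\subsubsection{Known Barriers}
Feige and Kilian~\cite{FK} proved a limitation on repeating a low-degree game in parallel with few random bits. Moshkovitz, Ramnarayan and Yuen~\cite{MRY} ruled out a class of embedding-based analyses of derandomized repetition. In both works the new questions are tuples of old questions. Bogdanov's example~\cite{Bog} concerns graph powering. None of these results covers a general encoding of the assignment.

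\subsection{Main Results}
\subsubsection{Arbitrary Encodings}
\begin{theorem}\label{thm:main}
For every integer $m\ge2$ and $\eps>0$ there are $d,R\in\mathbb N$ such that the following holds for all $A,q,w\ge1$ and all sufficiently large even $n$. For every $(A,q,w)$-amplifier for $(n,d,R)$-games, there is a game $\Psi$ with
\[
\val(\Psi)\le\frac1m+\eps\qquad\text{and}\qquad \val_V(\Psi)\ge\frac1{m^{q-1}}-\eps .
\]
\end{theorem}

The bound does not depend on the blow-up $A$ or on the number of game queries $w$. For $q=2$ it says that the value need not drop by more than $2\eps$, even if it is very small to begin with. Taking $m=2$ determines the threshold for two queries.

\begin{corollary}\label{cor:half}
Let $0<\gamma<1/2$ and $\delta>0$.
\begin{enumerate}
\item If $\delta>1/2$, then for all $d,R$ there are $A,w$ such that for every $n$, some $(A,2,w)$-amplifier has $\val_V(\Psi)\le\delta$ whenever $\val(\Psi)\le1-\gamma$.
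\item If $\delta<1/2$, then there are $d,R$ for which no such $A,w$ exist.
\end{enumerate}
\end{corollary}

The second item is immediate from Theorem~\ref{thm:main}. The first follows from Radhakrishnan's version of graph powering~\cite{Rad}, and we include a proof in Appendix~\ref{app:half}.

\subsubsection{Direct Product Encodings with Advice}
Routing falls outside Definition~\ref{def:amp} because its verifier uses a schedule computed from the whole graph. Our second result measures how much such information a direct product encoding needs.

\begin{definition}\label{def:local}
An \emph{$(A,q,w)$-direct product amplifier with $\ell$ bits of advice} assigns to each graph $G$ an arbitrary advice string in $\{0,1\}^\ell$. For each advice string and each $p\in[N]$, where $N\le An$, it has a decision tree that makes at most $w$ queries to the graph and outputs a set $W_p$ of at most $w$ vertices. The $p$-th symbol of the encoding is the restriction of the assignment to $W_p$. The verifier knows all of $G$, and adaptively reads at most $w$ constraints and $q$ proof symbols. Completeness and $\val_V$ are as in Definition~\ref{def:amp}.
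\end{definition}

\begin{theorem}\label{thm:advice}
For every integer $m\ge2$ and $\eps>0$ there is $d$ such that for all $A,q,w\ge1$ there is $c>0$ with the following property. For sufficiently large $n$, every $(A,q,w)$-direct product amplifier for $(n,d,m)$-games with at most $cn\log_2 n$ bits of advice has a game $\Psi$ with $\val(\Psi)\le1/m+\eps$ and $\val_V(\Psi)\ge m^{1-q}$.
\end{theorem}

The graph itself has an $O(n\log n)$-bit description. Hence a linear-size amplifier based on direct product testing needs advice proportional to the whole graph, however good the underlying tester is.

\begin{remark}
We do not settle the boxed question for unrestricted reductions. Theorem~\ref{thm:main} does not cover verifiers that inspect the whole graph, or honest proofs that depend on the constraints, as the proofs in algebraic PCPs do. It also shows only that the length must be superlinear, and not that it must be $\Omega(n\log n)$.
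\end{remark}

\subsection{Proof Overview}
Our hard graphs are built from a fixed expander and a single permutation $\pi$. We call the pair $(u,\pi(u))$ the \emph{wire} $u$. Both proofs exploit the fact that $\pi$ has about $n\log n$ bits of entropy, which is more than the amplifier can record.

\subsubsection{The Proof for Arbitrary Encodings}
We cannot edit a proof whose format we do not know. Instead we keep several honest proofs intact, and edit the game.

\medskip\noindent\textbf{Forming lists:} Take $m$ random assignments and their encodings on a random graph. At each position, keep the list of $m$ symbols and forget their order. Define the constraints to accept these $m$ assignments. Choosing a random symbol from each list then passes the test with probability at least $m^{1-q}$.

\medskip\noindent\textbf{Rewiring the graph:} We repeatedly swap the endpoints of two wires, using a Metropolis rule that penalizes tests on which the lists fail. The lists contain only $O(n)$ bits about $\pi$. A free energy argument therefore shows that few tests ever fail, even though the process runs until almost every wire has moved.

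\medskip\noindent\textbf{No global structure:} The final endpoint of a wire is determined by a bounded number of lists. We show that these few lists do not reveal how the entries near one end of the wire correspond to the entries near its new other end. For this we couple the $m$ assignments so that their encodings agree on a small set of positions, which removes long-range correlations. The new wires then match the $m$ assignments to one another evenly. The result is a cover with no good global solution.

\subsubsection{The Proof for Direct Product Encodings}
Here we keep the graph and twist the constraints. A compression argument gives a graph in which almost every wire is a local bridge: after deleting the wire and the sets that depend on it, its endpoints are far apart. Each such wire can be given an arbitrary shift in $\Z_m$ without creating an inconsistent short cycle, and the verifier sees only short cycles.

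\section{Preliminaries}
\paragraph{Notation:} We write $S_n$ for the permutations of $[n]$, and $Z_Q$ for the restriction of a string $Z$ to a set $Q$ of positions. Distance between distributions means total variation distance. Throughout, $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

\subsection{Concentration and Entropy}
We use Hoeffding's inequality: the average of $M$ independent samples of a $[0,1]$-valued variable is smaller than its mean by more than $\eta$ with probability at most $e^{-2\eta^2M}$.

Entropy $H$ and mutual information $I$ are measured in nats. By Pinsker's inequality, the law of $(X,Y)$ is within distance $\sqrt{I(X;Y)/2}$ of the product of its marginals. By data processing, a Markov kernel that preserves a distribution $\nu$ does not increase relative entropy with respect to $\nu$.

\subsection{Properties of Expanders}\label{sec:graphs}
Fix $m$ and $\eps<1$, and set $\lambda=\eps/(10m^2)$. By the existence of expanders, there is $D$ such that for every $n$ there are $h_1,\ldots,h_D\in S_n$ whose average permutation matrix has second singular value at most $\lambda$. Set $d=D^2$. For $\sigma\in S_n$, let $G_\sigma$ be the graph given by the permutations $h_t\circ\sigma\circ h_s$ for $s,t\in[D]$. Thus the edge $(a,(s,t))$ follows the path
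\begin{equation}\label{eq:path}
a\ \longrightarrow\ u=h_s(a)\ \longrightarrow\ \sigma(u)\ \longrightarrow\ b=h_t(\sigma(u)).
\end{equation}
A query to $G_\sigma$ can be answered with one query to $\sigma$ or $\sigma^{-1}$.

\begin{lemma}\label{lem:mix}
Let $f_1,\ldots,f_m,g_1,\ldots,g_m\colon[n]\to\{0,1\}$ satisfy $\sum_if_i\le1$ and $\sum_jg_j\le1$, and let $M_{ij}\subseteq[n]$. For a uniformly random edge of $G_\sigma$, written as in~\eqref{eq:path},
\[
\sum_{i,j}\Pr\big[f_i(a)=g_j(b)=1,\ u\in M_{ij}\big]\le\max_{i,j}\frac{|M_{ij}|}{n}+\frac\eps5 .
\]
\end{lemma}
\begin{proof}
Given $u$, the vertices $a$ and $b$ are independent. Let $\mu_i=\E f_i$ and $\nu_j=\E g_j$. By expansion, $\E[f_i(a)\mid u]$ differs from $\mu_i$ by at most $\lambda$ on average over $u$, and likewise for $g_j$. So the $(i,j)$ term is at most $\mu_i\nu_j|M_{ij}|/n+2\lambda$. Now use $\sum_{i,j}\mu_i\nu_j\le1$.
\end{proof}

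\section{Proof of Theorem~\ref{thm:main}: Arbitrary Encodings}
Take $d$ as in Section~\ref{sec:graphs}, and $R$ with $\ln R\ge20m^2/\eps$. Fix an $(A,q,w)$-amplifier.

For $\pi\in S_n$ and $x\in[R]^n$ we define a string $Z(\pi,x)$. Its set of positions $P$ is a disjoint union of four parts:
\begin{center}
\begin{tabular}{ll}
position & symbol\\\hline
a proof position $p\in[N]$ & $\Enc(G_\pi,x,x)_p$\\
a pair $(a,s)\in[n]\times[D]$ & $(x_a,x_{h_s(a)})$\\
a wire position $e(u)$, for $u\in[n]$ & $(x_u,x_{\pi(u)})$\\
a vertex $v\in[n]$ & $x_v$
\end{tabular}
\end{center}
Let $\Lambda=\Sigma\cup[R]^2\cup[R]$, and let $B$ be a constant with $|P|\ln|\Lambda|\le Bn$.

A \emph{list system} $L$ gives each position $p$ a multiset $L_p$ of $m$ symbols of the appropriate kind. It is \emph{honest for $\pi$} if there are $x^1,\ldots,x^m$ with $L_p=\{Z(\pi,x^1)_p,\ldots,Z(\pi,x^m)_p\}$ for all $p$.

For $\sigma\in S_n$ and a list system $L$, let $\Psi(\sigma,L)$ be the following game on $G_\sigma$. The edge~\eqref{eq:path} accepts $(\alpha,\alpha''')$ if there are $\alpha',\alpha''$ with
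\begin{equation}\label{eq:constraint}
(\alpha,\alpha')\in L_{(a,s)},\qquad(\alpha',\alpha'')\in L_{e(u)},\qquad(\alpha'',\alpha''')\in L_{(\sigma(u),t)}.
\end{equation}
A query to this game is answered by reading at most one entry of $\sigma$ or $\sigma^{-1}$, and at most three lists. We regard $V$ as making these reads itself.

We call a value $\rho$ of the randomness of $V$ a \emph{seed}. A \emph{random selection} from $L$ is the proof obtained by choosing an entry of $L_p$ uniformly and independently for each $p\in[N]$. A seed is \emph{good} for $(\sigma,L)$ if, with this seed and on the game $\Psi(\sigma,L)$, the verifier accepts a random selection with probability at least $m^{1-q}$. Let $\bad(\sigma,L)$ be the probability that the seed is not good. Then
\begin{equation}\label{eq:valV}
\val_V(\Psi(\sigma,L))\ge(1-\bad(\sigma,L))\,m^{1-q}.
\end{equation}

\begin{claim}\label{claim:honest}
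If $L$ is honest for $\pi$, then every seed is good for $(\pi,L)$.
\end{claim}
\begin{proof}
Each $(x^i,x^i)$ satisfies $\Psi(\pi,L)$, so $V$ accepts all $m$ encodings. Fix a seed, and group the encodings by the run that they produce. A run produced by $k$ of them occurs on a random selection with probability at least $(k/m)^q\ge k/m^q$. Summing over the distinct runs gives $m^{1-q}$.
\end{proof}

\subsection{High Level Structure of the Proof}
The proof rests on two lemmas. The first rewires the graph.

\begin{lemma}\label{lem:rewire}
For every $\eta>0$ there are constants $T,K$ such that the following holds for all large even $n$. There are a random variable $\omega$ and a map $(\pi,L,\omega)\mapsto\pi^*\in S_n$, defined for all $\pi\in S_n$ and all list systems $L$, with these properties.
\begin{enumerate}
\item \textbf{The lists still pass:} Suppose $(\pi,L)$ is random and independent of $\omega$, the permutation $\pi$ is uniform, and $L$ is always honest for $\pi$. Then $\E[\bad(\pi^*,L)]\le3\eta$.
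\item \textbf{The wires move:} For every $\pi,L$ and all sets $C_u\subseteq P$ of size at most $k$,
\[
\Pr_{u\in[n],\,\omega}[\pi^*(u)\in C_u]\le9\eta+\frac{2^Tk}{n-1}.
\]
\item \textbf{Locality:} There are sets $Q(\pi,\omega,u)\subseteq P$, which do not depend on $L$, with $\E_\omega|Q(\pi,\omega,u)|\le K$. For fixed $\pi$ and $\omega$, the vertex $\pi^*(u)$ lies in $Q(\pi,\omega,u)$ and is determined by the lists at the positions in this set.
\end{enumerate}
\end{lemma}

The second lemma couples $m$ copies of an arbitrary random string. Given strings $Z^1,\ldots,Z^m$, a permutation $\theta\in S_m$ and a set $C$ of positions, \emph{applying $\theta$ on $C$} means replacing $Z^i_p$ by $Z^{\theta(i)}_p$ for all $i$ and all $p\in C$. This does not change any list.

\begin{lemma}\label{lem:pin}
For all $\eta\in(0,1)$, $K$, $m$ and $|\Lambda|$ there is $k$ such that the following holds. Let $Z$ be a random string in $\Lambda^P$. Let $(u,Q)$ be a random pair independent of $Z$, with $e(u)\in Q\subseteq P$ and $\E|Q|\le K$. Then there are a set $W\subseteq P$ with $|W|\le\eta|P|$, and sets $\core(u)\ni e(u)$ of size at most $k$, with the following property.

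Sample $Z_W$, and then sample $Z^1,\ldots,Z^m$ independently from the law of $Z$ given $Z_W$. For every $\theta\in S_m$, applying $\theta$ on $\core(u)$ changes the law of $(Z^1_Q,\ldots,Z^m_Q)$ by distance at most $\eta$, on average over $(u,Q)$.
\end{lemma}

We prove these lemmas in the next two subsections, and deduce the theorem in Section~\ref{sec:finish}.

\subsection{Proof of Lemma~\ref{lem:rewire}: Rewiring the Graph}
We set, in this order,
\[
\beta=\frac{mB+1}{\eta},\qquad K_0=w2^wm^q,\qquad p_0=e^{-\beta K_0/\eta}.
\]
We then choose $T$ with $(1-p_0)^{T/2}\le\eta$, and set $C=\lceil T/\eta^2\rceil$. The variable $\omega$ consists of the following independent objects:
\begin{itemize}
\item uniform perfect matchings $\tau_1,\ldots,\tau_T$ of $[n]$, viewed also as involutions;
\item a uniform ordering of the pairs of each matching;
\item a \emph{coin}, uniform in $[0,1]$, for each pair of each matching;
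\item seeds $\rho_1,\ldots,\rho_{Cn}$ for the verifier.
\end{itemize}
The \emph{energy} of $\sigma\in S_n$ is
\[
U(\sigma)=\frac1C\,\big|\{i:\rho_i\text{ is not good for }(\sigma,L)\}\big|.
\]

\subsubsection{The process}
Define the possible targets of $u$ by
\[
\Tg(u)=\big\{\pi(\tau_1^{b_1}\cdots\tau_T^{b_T}(u)):b\in\{0,1\}^T\big\}.
\]
Call $\sigma$ \emph{feasible} if $\sigma(u)\in\Tg(u)$ for all $u$. Each $u$ has at most $2^T$ possible targets, and each $v$ is a possible target of at most $2^T$ vertices.

For a seed $\rho$, consider all runs of $V$ of the following kind. A query to $\sigma(u)$ is answered by any element of $\Tg(u)$. A query to $\sigma^{-1}(v)$ is answered by any $u$ with $v\in\Tg(u)$. Lists and proof symbols are arbitrary. Let $\Dep(\rho)$ be the set of $u$ such that some run queries $\sigma(u)$, or queries $\sigma^{-1}(v)$ with $v\in\Tg(u)$. Let $\Pos(\rho)\subseteq P$ be the set of positions whose list or proof symbol is read in some run.

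The number of runs is bounded, so both sets have size at most a constant $K_1$. Neither set depends on $L$. For feasible $\sigma$, whether $\rho$ is good is determined by $\sigma$ on $\Dep(\rho)$ and $L$ on $\Pos(\rho)$.

Call $u$ \emph{frozen} if $u\in\Dep(\rho_i)$ for more than $\Delta=K_1C/\eta$ indices $i$. At most $\eta n$ vertices are frozen.

\begin{mdframed}
\textbf{The rewiring process.} Start with $\sigma=\pi$. In round $t=1,\ldots,T$, go through the pairs $\{u,u'\}$ of $\tau_t$ in their order.
\begin{enumerate}
\item If $u$ or $u'$ is frozen, skip the pair.
\item Otherwise let $\sigma'$ be $\sigma$ with the values at $u$ and $u'$ exchanged. Replace $\sigma$ by $\sigma'$ if the coin of the pair is at most $e^{-\beta(U(\sigma')-U(\sigma))}$.
\end{enumerate}
Output the final permutation $\pi^*$.
\end{mdframed}
All permutations that the process visits or proposes are feasible.

\subsubsection{The lists still pass}
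Let $Y$ consist of $L$, the set of frozen vertices, and all of $\omega$ except the coins. There are at most $e^{mBn}$ list systems and $2^n$ frozen sets, and $\omega$ is independent of $\pi$. Hence
\[
H(\pi\mid Y)\ge\ln n!-(mB+1)n .
\]
Condition on a value of $Y$. The function $U$ is now fixed, and the coins are still independent of $\pi$. Each step is either the identity or a Metropolis step for a fixed transposition. So each step preserves the distribution on $S_n$ proportional to $e^{-\beta U}$.

Up to an additive constant, the relative entropy of a random $\sigma$ with respect to this distribution is $\beta\E[U(\sigma)]-H(\sigma)$. This quantity therefore does not increase during the process. By Claim~\ref{claim:honest} we have $U(\pi)=0$. Averaging over $Y$ gives
\[
\beta\E[U(\pi^*)]\le H(\pi^*\mid Y)-H(\pi\mid Y)\le(mB+1)n,
\]
so $\E[U(\pi^*)]\le\eta n$.

It remains to pass from the sampled seeds to all seeds. Fix $\pi$, $L$ and the matchings. The output is one of at most $2^{Tn/2}$ permutations, according to which swaps are performed, and this collection does not depend on the seeds. By Hoeffding's inequality and a union bound, all of them satisfy $\bad(\sigma,L)\le U(\sigma)/n+\eta$, except with probability $2^{Tn/2}e^{-2\eta^2Cn}=o(1)$. Thus $\E[\bad(\pi^*,L)]\le2\eta+o(1)$, which proves the first item.

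\subsubsection{The wires move}
Fix $\pi$, $L$ and all of $\omega$ except the coins. Consider round $t$, and let $\sigma$ be the permutation at its start. During this round, each query to the permutation or its inverse has two possible answers, according to whether one particular pair of $\tau_t$ has been swapped. Each proof query to a selection from $L$ has at most $m$ possible answers.

A seed therefore has at most $2^wm^q$ possible runs during the round. Whether it is good depends on at most $K_0$ pairs, which we call \emph{relevant} to it. Note that $K_0$ does not depend on $T$.

Call a pair of $\tau_t$ \emph{mobile} if it contains no frozen vertex and is relevant to $\rho_i$ for at most $CK_0/\eta$ indices $i$. Swapping a mobile pair changes the energy by at most $K_0/\eta$, so the swap is performed whenever its coin is at most $p_0$. At most $\eta n$ pairs contain a frozen vertex, and at most $\eta n$ pairs are relevant to too many seeds. So in each round at most $4\eta n$ vertices are outside mobile pairs. Consequently, all but $8\eta n$ vertices are in mobile pairs in at least $T/2$ rounds.

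Mobility in round $t$ is determined before the coins of that round are used. For a fixed $u$, the probability of being in a mobile pair at least $T/2$ times without ever being swapped is thus at most $(1-p_0)^{T/2}\le\eta$. It follows that a uniform $u$ is never swapped with probability at most $9\eta$.

If $u$ is swapped at least once, then $\pi^*(u)=\pi(\tau_1^{b_1}\cdots\tau_T^{b_T}(u))$ for some $b\ne0$. For each fixed $b\neq0$, over the choice of the matchings, this vertex takes any given value with probability at most $1/(n-1)$. A union bound over $b$ and over $C_u$ proves the second item.

\subsubsection{Locality}
We use the random-order argument of Nguyen and Onak~\cite{NO}. A \emph{step} is a round together with a pair of its matching that contains no frozen vertex. Two steps \emph{interact} if they share a vertex, or if some $\Dep(\rho_i)$ meets both. Each step meets at most $2\Delta$ of the sets $\Dep(\rho_i)$, so it interacts with at most $\Delta_1=2T(\Delta K_1+1)$ steps. This relation does not depend on $L$ or on the orderings.

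Fix $\pi$ and $\omega$. Only seeds whose set $\Dep(\rho_i)$ meets a step contribute to its energy difference. So the two values of $\sigma$ that a step leaves behind are determined by the lists on $\Pos(\rho_i)$ for these seeds, together with the values left behind by earlier steps that interact with it.

A \emph{chain from $u$} is a sequence of steps in reverse chronological order, in which the first step contains $u$ and consecutive steps interact. Let $Q(\pi,\omega,u)$ consist of $\Tg(u)$ and of all $\Pos(\rho_i)$ such that $\Dep(\rho_i)$ meets the last step of some chain from $u$. By induction on time, the lists on this set determine $\pi^*(u)$.

There are at most $T\Delta_1^{j-1}$ sequences of $j$ distinct steps that start at a step containing $u$ and have consecutive steps interacting. If such a sequence has $j_t$ steps in round $t$, it is in reverse chronological order with probability at most $1/\prod_tj_t!\le T^j/j!$. So the expected number of chains from $u$ is at most $Te^{T\Delta_1}$. The third item follows with $K=2^T+2\Delta K_1Te^{T\Delta_1}$.\qed

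\subsection{Proof of Lemma~\ref{lem:pin}: Coupling the Assignments}
Conditioning on random coordinates is a standard way to remove correlations~\cite{Mon,RT}. We combine it with the fact that a random set captures queries that are spread out~\cite{KT}, after separating the frequently queried positions as in~\cite{FLV}.

\subsubsection{Choosing the cores}
Let $\alpha=\eta/(10m)$ and $k_0=K/\alpha$. We have $|Q|>k_0$ with probability at most $\alpha$, and in that case we replace $Q$ by $\{e(u)\}$. Let $r_u(p)=\Pr[p\in Q\mid u]$. Choose constants $1=t_0>t_1>\cdots>0$ decreasing so fast that
\begin{equation}\label{eq:gap}
\frac{k_0}{t_j}\cdot\ln|\Lambda|\cdot\sqrt{\alpha^{-k_0}k_0t_{j+1}}\le\alpha^2 .
\end{equation}
The values $r_u(p)$ for $p\in Q$ meet at most $k_0$ of the intervals $[t_{j+1},t_j)$. So there is $j<\lceil k_0/\alpha\rceil$ such that they meet $[t_{j+1},t_j)$ with probability at most $\alpha$. Fix this $j$ and define
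\[
\core(u)=\{p\in P:r_u(p)\ge t_j\},\qquad S=\{p\in Q:r_u(p)<t_{j+1}\}.
\]
Then $e(u)\in\core(u)$, and $|\core(u)|\le k_0/t_j$ is bounded by a constant $k$. The sets $\core(u)$ and $S$ are disjoint. Except with probability $2\alpha$, their union contains the original set $Q$.

\subsubsection{Choosing the shared positions}
Let $W$ contain each position independently with probability $\alpha$. Fix $u$, and compare the laws of $W$ and $W\cup S$. The likelihood ratio at a set $X$ is $\E_S[\one_{S\subseteq X}\,\alpha^{-|S|}]$. If $S'$ is an independent copy of $S$ given $u$, the second moment of this ratio is
\[
\E_{S,S'}\big[\alpha^{-|S\cap S'|}\big]\le1+\alpha^{-k_0}\Pr[S\cap S'\ne\emptyset]\le1+\alpha^{-k_0}k_0t_{j+1}.
\]
By Cauchy--Schwarz, the two laws are within distance $\sqrt{\alpha^{-k_0}k_0t_{j+1}}$. The function $X\mapsto H(Z_{\core(u)}\mid Z_X)$ takes values between $0$ and $(k_0/t_j)\ln|\Lambda|$. So by~\eqref{eq:gap},
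\[
\E_{W,S}\,I(Z_{\core(u)};Z_S\mid Z_W)
=\E_{W}H(Z_{\core(u)}\mid Z_W)-\E_{W,S}H(Z_{\core(u)}\mid Z_{W\cup S})\le\alpha^2 .
\]
By Markov's inequality we can fix $W$ with $|W|\le3\alpha|P|$ such that this mutual information is at most $3\alpha^2$ on average over $(u,S)$.

By Pinsker's inequality, the law of $(Z_{\core(u)},Z_S)$ given $Z_W$ is on average within $2\alpha$ of the product of its marginals. The law of $m$ independent copies is therefore on average within $2m\alpha$ of a law in which the $m$ restrictions to $\core(u)$ are independent, identically distributed, and independent of the restrictions to $S$. That law is unchanged by applying $\theta$ on $\core(u)$. The distance in the lemma is thus at most $4m\alpha+2\alpha\le\eta$.\qed

\subsection{No Global Structure}\label{sec:finish}
We now prove Theorem~\ref{thm:main}. Let $\eta>0$ be sufficiently small in terms of $m$ and $\eps$, and take the process of Lemma~\ref{lem:rewire}.

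For each fixed $\pi$, apply Lemma~\ref{lem:pin} with parameter $\min(\eta,1/B)$ as follows. The string is $Z=Z(\pi,x)$ for uniform $x\in[R]^n$. To sample $(u,Q)$, choose $\omega$ and uniform $u,u'\in[n]$ independently, and let
\[
Q=Q(\pi,\omega,u)\cup Q(\pi,\omega,u')\cup\{e(u),e(u')\}.
\]
We obtain sets $W$ and $\core(u)$. They depend on $\pi$, but not on the value of $\omega$.

Now choose $\pi$ uniformly. Sample $Z_W$, and then sample $x^1,\ldots,x^m$ independently from the law of $x$ given $Z_W$. Let $Z^i=Z(\pi,x^i)$, and let $L$ be the list system of these strings. Finally, sample $\omega$ independently and compute $\pi^*$. We show that $\Psi(\pi^*,L)$ is the desired game with positive probability.

Let $\Col$ be the set of $v$ for which $x^1_v,\ldots,x^m_v$ are not all distinct.

\begin{claim}\label{claim:col}
With probability at least $1/2$ we have $|\Col|\le\eps n/10$.
\end{claim}
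\begin{proof}
Fix $\pi$ and $i\ne j$, and let $\kappa$ be the expected fraction of $v$ with $x^i_v=x^j_v$. Since $|W|\ln|\Lambda|\le n$, conditional independence gives
\[
H(x^i\mid x^j)\ge H(x\mid Z_W)\ge n\ln R-n .
\]
On the other hand, $H(x^i\mid x^j)\le n\ln2+(1-\kappa)n\ln R$. Hence $\kappa\le2/\ln R$, and $\E|\Col|\le m^2n/\ln R\le\eps n/20$. Apply Markov's inequality.
\end{proof}

For $i,j\in[m]$, let $M_{ij}=\{u:x^i_{\pi(u)}=x^j_{\pi^*(u)}\}$. These are the wires that now connect the $i$-th assignment on the left to the $j$-th assignment on the right. Define
\[
X^{ij}_u=\one_{u\in M_{ij}}-\frac1m\sum_{i'}\one_{u\in M_{i'j}} .
\]

\begin{claim}\label{claim:even}
For all $i,j$ we have $\E\big[(\frac1n\sum_uX^{ij}_u)^2\big]\le12\eta$.
\end{claim}
\begin{proof}
We omit the superscripts. The left side equals $\E[X_uX_{u'}]$ for independent uniform $u,u'$. Let $\mathcal E$ be the event that none of the positions $\pi^*(u)$, $\pi^*(u')$ and $e(u')$ lies in $\core(u)$. By the second item of Lemma~\ref{lem:rewire}, and since $u'$ is uniform and $\pi^*$ is a permutation,
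\[
\Pr[\overline{\mathcal E}]\le9\eta+\frac{2^Tk}{n-1}+\frac{2k}n\le10\eta .
\]
Fix $\pi,\omega,u,u'$. We regard $F=\one_{\mathcal E}X_uX_{u'}$ as a function of an arbitrary $m$-tuple of strings. To evaluate it, compute $\pi^*$ from their lists, read the values $x^{i'}_{\pi(u)}$ from the position $e(u)$, and read $x^j_{\pi^*(u)}$ from the vertex position $\pi^*(u)$. Do the same for $u'$. By locality, $F$ depends only on the restrictions to $Q$.

Apply a cyclic shift $\theta$ of $[m]$ on $\core(u)$. The lists do not change, so neither do $\pi^*$ and $\mathcal E$. On $\mathcal E$, the values $X_{u'}$ and $x^j_{\pi^*(u)}$ do not change either, while the $m$ symbols at $e(u)$ are shifted. So the average of $F$ over the $m$ cyclic shifts is exactly zero. Since $|F|\le1$, Lemma~\ref{lem:pin} shows that each shift changes the overall expectation of $F$ by at most $2\eta$. Hence $|\E F|\le2\eta$, and the claim follows.
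\end{proof}

By Claim~\ref{claim:even}, the first item of Lemma~\ref{lem:rewire} and Markov's inequality, except with probability $O(m^2\eta/\eps^2)<1/2$ we have
\[
\bad(\pi^*,L)\le\eps\qquad\text{and}\qquad\Big|\frac1n\sum_uX^{ij}_u\Big|\le\frac\eps{10}\quad\text{for all }i,j .
\]
By Claim~\ref{claim:col} we can fix an outcome in which also $|\Col|\le\eps n/10$. Let $\Psi=\Psi(\pi^*,L)$. By~\eqref{eq:valV}, $\val_V(\Psi)\ge m^{1-q}-\eps$.

It remains to bound $\val(\Psi)$. If $\pi(u)\notin\Col$, then for each $j$ the vertex $u$ lies in at most one of $M_{1j},\ldots,M_{mj}$. Therefore
\[
\frac{|M_{ij}|}n\le\frac1m+\frac{|\Col|}n+\frac\eps{10}\le\frac1m+\frac\eps5 .
\]
Let $(y,z)$ be any assignment. Let $f_i$ be the indicator of $\{a\notin\Col:y_a=x^i_a\}$, and $g_j$ the indicator of $\{b\notin\Col:z_b=x^j_b\}$. Consider a satisfied edge as in~\eqref{eq:path}, with $a,u,b\notin\Col$.

Since $u\notin\Col$, the first two pairs in~\eqref{eq:constraint} come from the same assignment $x^i$. The third comes from some $x^j$. This gives $y_a=x^i_a$, $z_b=x^j_b$ and $x^i_{\pi(u)}=x^j_{\pi^*(u)}$. In other words, $f_i(a)=g_j(b)=1$ and $u\in M_{ij}$. By Lemma~\ref{lem:mix},
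\[
\val(\Psi)\le\frac{3\eps}{10}+\Big(\frac1m+\frac\eps5\Big)+\frac\eps5\le\frac1m+\eps .
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:advice}: Direct Product Encodings}
We again use the graphs $G_\pi$ of Section~\ref{sec:graphs}, and identify the alphabet with $\Z_m$. Set
\[
\eta=\eps/10,\qquad\Delta=\lceil Aw/\eta\rceil,\qquad r=(2q+3w)m^q,\qquad r'=r(\Delta w+2).
\]
Fix $\pi$ for the moment. We say that $p\in[N]$ \emph{touches} the wire $u$ if the decision tree computing $W_p$ queries $\pi$ at $u$, or $\pi^{-1}$ at $\pi(u)$. A wire is \emph{busy} if more than $\Delta$ positions touch it. A vertex is \emph{heavy} if it lies in more than $\Delta$ sets $W_p$, and \emph{light} otherwise. There are at most $\eta n$ busy wires and at most $\eta n$ heavy vertices.

Define an auxiliary graph $\Gamma$. Its nodes are the $2n$ vertices and the $N$ positions, and it has the following links:
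\begin{itemize}
\item from $v$ to $h_s(v)$, for all $s\in[D]$, within each of the two sides;
\item from the left vertex $u$ to the right vertex $\pi(u)$, for each wire $u$;
\item from $p$ to each light vertex in $W_p$.
\end{itemize}
Its degree is at most $\Delta'=\Delta+2D+1+w$. Let $\Gamma_u$ be obtained by deleting the wire $u$ and all positions that touch it. A wire that is not busy is \emph{tied} if its endpoints are within distance $r'$ in $\Gamma_u$, and \emph{free} otherwise.

\subsection{Most Wires are Free}
\begin{claim}\label{claim:free}
Let $c=\eta/(4r'w+2)$. If $\ell\le cn\log_2n$ and $n$ is large, then some $\pi$ has at most $\eta n$ tied wires.
\end{claim}
\begin{proof}
We use a compression argument in the style of Gennaro and Trevisan~\cite{GT}. Suppose every $\pi$ has more than $\eta n$ tied wires. For each tied $u$, fix a path of length at most $r'$ between its endpoints in $\Gamma_u$. Say that $u$ \emph{needs} the wires on this path and the wires touched by positions on this path. It needs at most $r'w$ wires, and does not need itself. By Tur\'an's theorem there is a set $S$ of $k=\lceil\eta n/(2r'w+1)\rceil$ tied wires, none of which needs another.

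Suppose we are given the advice, the set of heavy vertices, the set $S$, and $\pi$ outside $S$. We can run each decision tree until it finishes or touches a wire of $S$. So we can construct the subgraph of $\Gamma$ obtained by deleting the wires of $S$ and the positions that touch them. For $u\in S$, the vertex $\pi(u)$ is within distance $r'$ of $u$ in this subgraph, which leaves at most $\Delta'^{\,r'+1}$ possibilities. Counting descriptions of $\pi$,
\[
n!\le2^\ell\cdot2^{2n}\cdot2^n\cdot\frac{n!}{k!}\cdot\Delta'^{\,(r'+1)k}.
\]
Thus $\log_2k!\le\ell+O(n)$. This is impossible for large $n$, since $k\ge2cn$.
\end{proof}

Fix such a $\pi$. All but $2\eta n$ of its wires are free.

\subsection{Designing the Unique-Games Instance}
A \emph{shift} is a function $\xi$ from the directed links of $\Gamma$ to $\Z_m$ that changes sign when a link is reversed. It is \emph{locally consistent} if it sums to zero along every cycle of length at most $r$.

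\begin{claim}\label{claim:shift}
For every free wire $u$ there is a locally consistent shift $\xi_u$ that equals $1$ on the link $u\to\pi(u)$ and vanishes on all other links between vertices.
\end{claim}
\begin{proof}
Let $P_u$ consist of the two endpoints of the wire, together with the light vertices in the sets $W_p$ for which $p$ touches $u$. Then $|P_u|\le\Delta w+2$. Join two elements of $P_u$ if they are within distance $r$ in $\Gamma_u$. Let $\chi\colon P_u\to\{0,1\}$ be the indicator of the resulting component of the right endpoint. Since the wire is free, $\chi$ vanishes at the left endpoint.

Set $\xi_u(u\to\pi(u))=1$. Set $\xi_u(p\to v)=\chi(v)$ whenever $p$ touches $u$, and let $\xi_u$ vanish on $\Gamma_u$.

A cycle inside $\Gamma_u$ has sum zero. Any other cycle of length at most $r$ splits into segments with endpoints in $P_u$. Each segment is the wire $u$, or a path $v\to p\to v'$ through a position touching $u$, or a path in $\Gamma_u$ of length at most $r$. In each case, the sum along a segment from $v$ to $v'$ is $\chi(v')-\chi(v)$. These sums cancel around the cycle.
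\end{proof}

Assign values $\kappa_u\in\Z_m$ to the free wires as evenly as possible, and set $\kappa_u=0$ on the other wires. Then $\xi=\sum_{u\text{ free}}\kappa_u\xi_u$ is locally consistent. Define a game $\Psi$ on $G_\pi$ as follows. The edge~\eqref{eq:path} requires $z_b-y_a=\kappa_u$ if $a$ and $b$ are both light, and accepts all labels otherwise.

At most an $\eta$ fraction of the edges have a heavy endpoint. For any assignment $(y,z)$, apply Lemma~\ref{lem:mix} to the indicators of $\{y=i\}$ and $\{z=j\}$, with $M_{ij}=\{u:\kappa_u=j-i\}$. This gives
\[
\val(\Psi)\le\eta+\Big(\frac1m+\frac1n+2\eta\Big)+\frac\eps5\le\frac1m+\eps .
\]

\subsection{Constructing the Proof and Its Acceptance Probability}
Choose $\zeta_p\in\Z_m$ uniformly and independently for each $p$. The $p$-th symbol gives the label $\zeta_p+\xi(p\to v)$ to each light $v\in W_p$, and the label $0$ to each heavy $v\in W_p$.

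Fix a seed. Over all choices of $\zeta$, the verifier has at most $m^q$ runs. Let $\Gamma'$ be the subgraph of $\Gamma$ formed by all positions queried in these runs with their links, and the three links~\eqref{eq:path} of each constraint read in these runs. A simple cycle uses at most two links at each position, so every simple cycle of $\Gamma'$ has length at most $r$. By local consistency there is a function $\psi$ on the nodes of $\Gamma'$ such that $\xi(v\to v')=\psi(v')-\psi(v)$ on all its links.

For $j\in\Z_m$, consider the assignment that gives $\psi(v)+j$ to the light vertices of $\Gamma'$, and $0$ to all other vertices. It satisfies every constraint read in any of the runs. Its restriction to $W_p$, for $p$ in $\Gamma'$, is our symbol for $\zeta_p=\psi(p)+j$.

It follows that the run in which every queried position has $\zeta_p=\psi(p)+j$ accepts. Indeed, it is also a run on an honest proof, for the game obtained by making all constraints outside these runs trivial. If no position is queried, the verifier therefore always accepts. Otherwise we have $m$ disjoint events, one for each $j$, each of probability at least $m^{-q}$. So for every seed the acceptance probability is at least $m^{1-q}$. Fixing the best $\zeta$ proves Theorem~\ref{thm:advice}.\qed

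\appendix
\section{Reaching Soundness $1/2$: Proof of Corollary~\ref{cor:half}}\label{app:half}
We prove the first item, following the approach of~\cite{Dinur,Rad}. Let $\eps=\delta-1/2$. Add to $G$ a fixed $D_0$-regular graph on its $2n$ vertices with second singular value at most $1/2$, and put trivial constraints on the new edges. The resulting graph $G'$ has second singular value at most $\lambda'=(d+D_0/2)/(d+D_0)<1$. If $\val(\Psi)\le1-\gamma$, then every assignment violates at least a $\gamma'=\gamma d/(d+D_0)$ fraction of the edges of $G'$.

\paragraph{The amplifier.} Let $p>0$ be a small constant and $\ell_0$ a large one. The symbol $\Pi_a$ at a vertex $a$ labels the ball of radius $\ell_0$ around $a$, in breadth-first order. The verifier can find this order with a constant number of queries.

The verifier picks a uniform directed edge $(u,v)$, which we call the marked edge. From $u$ and from $v$ it takes independent random walks, each of which has length $j$ with probability $p(1-p)^j$. Let $a$ and $b$ be their endpoints, and let $\ell$ be the length of the whole path from $a$ to $b$. If $\ell>\ell_0$, the verifier accepts. Otherwise it accepts if $\Pi_a$ and $\Pi_b$ agree on the path and satisfy all of its constraints. Completeness is clear.

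\paragraph{A violated marked edge.} Fix a proof, and extend each $\Pi_a$ to all vertices by a default label. Let $y_u$ be a most likely value of $\Pi_a(u)$ when $a$ is the endpoint of the walk from $u$. Let $F$ be the set of edges violated by $y$, and let $\mu\ge\gamma'$ be its density.

Fix a marked edge $(u,v)\in F$ with constraint $\phi$. The pairs $\alpha=(\Pi_a(u),\Pi_a(v))$ and $\alpha'=(\Pi_b(u),\Pi_b(v))$ are independent. We claim that $\Pr[\alpha=\alpha'\in\phi]\le1/2$.

Let $p_1=\Pr[\Pi_a(u)=y_u]$ and $p_2=\Pr[\Pi_b(v)=y_v]$. If either is at most $1/2$, the claim follows from the choice of $y$. Otherwise, let $\phi_1$ be the set of pairs in $\phi$ with first coordinate $y_u$. None of them has second coordinate $y_v$, so $t=\Pr[\alpha'\in\phi_1]\le1/2$. Hence
\[
\Pr[\alpha=\alpha'\in\phi]\le p_1t+(1-p_1)(1-t)\le\frac12 .
\]
So, given that the marked edge is in $F$, the verifier accepts with probability at most $1/2+\Pr[\ell>\ell_0]$.

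\paragraph{Removing the conditioning.} Given $\ell$, the path is a stationary random walk. Given the path, the marked edge is uniform among its edges, and acceptance depends only on the path. Let $f$ be the fraction of the edges of the path that lie in $F$. Then
\[
\mu\Pr[\text{accept}]\le\E[f\cdot\one_{\text{accept}}]+\E|f-\mu|\le\mu\Big(\frac12+\Pr[\ell>\ell_0]\Big)+\E|f-\mu| .
\]
For $i<j$, the indicators that the $i$-th and $j$-th edges lie in $F$ have covariance at most $\lambda'^{\,j-i-1}$. So $\E[(f-\mu)^2\mid\ell]\le3/((1-\lambda')\ell)$. Choose $p$ so small that $\E|f-\mu|\le\eps\gamma'/2$, and then choose $\ell_0$ with $\Pr[\ell>\ell_0]\le\eps/2$. The acceptance probability is at most $1/2+\eps=\delta$.\qed

\end{document}
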